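\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{teo}[lemma]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The anisotropic gap equation]{The gap equation behind an
anisotropic integral operator: critical temperature and a fractional
Ginzburg--Landau limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krotkov and Chubukov predicted that a small Fermi surface curvature
$a$ lowers the critical temperature of a quantum critical
superconductor by a term of order $a^{2/5}$. Mityagin proved this for
a scalar toy model. We treat the nonlinear Eliashberg system itself,
with the self-energy and all Matsubara frequencies, and prove
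\[
 T_c(a)=T_0\bigl(1-L\,a^{2/5}+o(a^{2/5})\bigr) \leqno{(*)}
\]
with a formula for $L>0$ in the even and in the odd ($d$-wave) channel
(Theorem 7). Just below $T_c$ the equilibrium states are described by
a Ginzburg--Landau functional with $\sqrt{-d^2/dx^2}$ in place of the
Laplacian (Theorem 9). If the polarization keeps its dependence on
momentum, then $(*)$ fails and $T_c$ is of order $a^{-1/2}$
(Theorem 10).

The main tool is an exact splitting of the free energy into a local
part and a nonnegative kinetic part.
\end{abstract}

\maketitle

0. Near an antiferromagnetic quantum critical point the pairing
interaction depends both on frequency and on the position $x\in\R$
along the Fermi surface. Following the model of P.~Krotkov and
A.~Chubukov \cite{KC1,KC2}, consider the kernels
\begin{equation}\label{K}
 K_k(x,y)=\frac1\pi\cdot
 \frac1{|2\pi Tk|^{2\gamma}+(x-y)^2+a^2(x^2+y^2)^2},\qquad k\in\Z .
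\end{equation}
Here $T>0$ is the temperature and $a>0$ measures the curvature. The
first term of the denominator is the polarization, taken at the hot
spot $x=y=0$. We fix $0<\gamma<1$; electron-doped cuprates correspond
to $\gamma=1/4$. The coupling constant is absorbed in the units.

For $n,m\in\{\frac12,\frac32,\dots\}$ put
$K^\pm_{nm}=K_{n-m}\pm K_{n+m}>0$. The Eliashberg system with the
interaction \eqref{K} is
\begin{equation}\label{El1}
\begin{split}
 \Phi_n(x)&=\pi T\sum_{m>0}\int K^+_{nm}(x,y)\,s_m(y)\,dy,\\
 \widetilde\omega_n(x)&=2\pi Tn+\pi T\sum_{m>0}\int K^-_{nm}(x,y)\,c_m(y)\,dy,
\end{split}
\end{equation}
\begin{equation}\label{El2}
 (s_n,c_n)=\frac{(\Phi_n,\widetilde\omega_n)}
 {\sqrt{|\Phi_n|^2+\widetilde\omega_n^2}}\in\mathbb C\times\R .
\end{equation}
The normal state $s=0$, $c=1$ is always a solution. Solutions with
$s\ne0$ describe superconductivity, and those with $s$ odd in $x$
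describe $d$-wave pairing. The critical temperature is the largest $T$
at which the linearization at the normal state has a nonzero solution.

To explain the sensitivity of this temperature to $a$, Krotkov and
Chubukov discarded the frequency sum and kept a single operator of the
form $K_1$. For this toy model B.~Mityagin \cite{M} obtained two-sided
bounds of order $a^{2/5}$. Mityagin and A.~Sobolev \cite{MS}, using
ideas of H.~Widom \cite{W}, then found the asymptotics of its top
eigenvalue. In the opposite simplification the frequencies are kept and
$x$ is discarded. This is the $\gamma$-model, whose critical
temperature was characterized variationally in \cite{KAY}. Equations
with both variables have been studied numerically and heuristically
\cite{KC2,DC,WC}. We know of no rigorous analysis of their dependence
on the curvature.

We will prove three statements.
\begin{enumerate}
\item[--] The $2/5$ law holds for \eqref{El1}--\eqref{El2}. In each
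parity the $j$-th instability temperature is
\[
 T_0\bigl(1-\gamma^{-1}\mu_j\,a^{2/5}+o(a^{2/5})\bigr),
\]
where $T_0$ is the critical temperature of the $\gamma$-model and
$\mu_j$ are the eigenvalues of an operator $A|D|+BX^4$,
$D=-i\,d/dX$ (Theorem~\ref{T1}, Sect.~5).
\item[--] For $T_0-T$ of order $a^{2/5}$ the free energy has
minimizers, they solve \eqref{El1}--\eqref{El2}, and after rescaling
they converge to the minimizer of a fractional Ginzburg--Landau
functional (Theorem~\ref{T2}, Sect.~6). This is a quantum critical
counterpart of the passage from BCS theory to the usual
Ginzburg--Landau theory in \cite{FHSS}.
\item[--] If the polarization is allowed to depend on $x+y$, the
critical temperature grows as $a^{-1/2}$ and the gap moves away from
the hot spot to a distance of the same order (Theorem~\ref{T3},
Sect.~7).
\end{enumerate}
The letters $C$, $C'$, $b$ denote positive constants which may change
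from line to line.

\medskip
1. We begin with the linearized problem. Unless we write $n>0$, the
indices $n,m$ now run over all of $\Z+\frac12$. Let $\HH$ be the
Hilbert space of sequences with
\[
 \|u\|^2=\sum_n|n|\,|u_n|^2<\infty,
\]
and let $\LL=L^2(\R;\HH)$. For $0<\beta<1$ put
$[u]_\beta^2=\sum|n|^{1-\beta}|u_n|^2$. Then
$[u]_\beta^2\le2\|u\|^2$, and
\begin{equation}\label{tail}
 [u]_\beta^2\le N^{-\beta}\|u\|^2\quad\text{if }u_n=0\text{ for }|n|<N .
\end{equation}
The frequency sums are controlled by the following estimate, which is
proved in the Appendix.

\begin{lemma}\label{schur}
$\displaystyle\sum_{n\ne m}|n-m|^{-\beta}|u_n||u'_m|
\le C_\beta[u]_\beta[u']_\beta$.
\end{lemma}

Put $t=(2\pi T)^\gamma$ and
\begin{equation}\label{kappa}
 \kappa_k(x)=\int K_k(x,y)\,dy\le\bigl(t^2|k|^{2\gamma}+a^2x^4\bigr)^{-1/2}.
\end{equation}
In the normal state the second sum in \eqref{El1} telescopes:
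\begin{equation}\label{tel}
 \sum_{m>0}\int K^-_{nm}(x,y)\,dy=\kappa_0(x)+2\sum_{1\le k<n}\kappa_k(x).
\end{equation}
With $u_n=u_{-n}=s_n$ the linearized equation
$\widetilde\omega_ns_n=\Phi_n$ therefore reads
\begin{equation}\label{lin}
 \Bigl(|n|+\frac{\kappa_0}2+\sum_{1\le k<|n|}\kappa_k\Bigr)u_n(x)
 =\frac12\sum_m\int K_{n-m}(x,y)u_m(y)\,dy .
\end{equation}
By its solutions we mean the null vectors of the corresponding
quadratic form in $\LL$,
\begin{multline}\label{Q}
 Q(u)=\sum_n\int\Bigl(|n|+\sum_{1\le k<|n|}\kappa_k\Bigr)|u_n|^2dx
 -\frac12\sum_{n\ne m}\iint K_{n-m}\,u_n(x)\overline{u_m(y)}\,dxdy\\
 +\frac14\sum_n\iint K_0\,|u_n(x)-u_n(y)|^2dxdy .
\end{multline}

The first term is bounded and is at least $\|u\|_\LL^2$. The third is
nonnegative, is closed by Fatou's lemma, and is densely defined because
$K_0\le\pi^{-1}(x-y)^{-2}$. The second is compact. Indeed, for $k\ne0$
the operator $K_k$ is Hilbert--Schmidt and its norm is at most
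$\sup\kappa_k\le t^{-1}|k|^{-\gamma}$. By Lemma~\ref{schur} and
\eqref{tail} the terms with $\max(|n|,|m|)>N$ have total norm
$O(N^{-\gamma/2})$. Hence the spectrum of $Q$ below $1$ is discrete.

Restrict $Q$ to functions which are even in $n$ and are even
($\sharp=e$) or odd ($\sharp=o$) in $x$. Denote its min-max values by
\[
 \lambda_1^\sharp(a,T)\le\lambda_2^\sharp(a,T)\le\dots
\]
Equation \eqref{lin} has a nonzero solution of parity $\sharp$ exactly
when one of them vanishes. They are continuous in $T$. Indeed, $K_0$
does not depend on $T$, and passing from $t$ to $t'$ multiplies the
other kernels by $1+O(|t-t'|)$, so Lemma~\ref{schur} applies to the
difference of the forms.

\medskip
2. Next we separate the frequency from the momentum. For $u\in\HH$ and
$k\ge1$ put
\begin{equation}\label{Wk}
 W_k(u)=\re\sum_nu_n\overline{u_{n+k}}-\sum_{|n|>k}|u_n|^2 .
\end{equation}
Lemma~\ref{schur} gives
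\begin{equation}\label{Wbound}
 \sum_{k\ge1}k^{-\beta}|W_k(u)|\le C_\beta[u]_\beta^2 .
\end{equation}
Call a sequence $\kappa=(\kappa_k)_{k\ge1}$ \emph{admissible} if it is
positive, nonincreasing, and $O(k^{-\beta})$ for some $\beta\in(0,1)$.
The sequence $\kappa(x)$ in \eqref{kappa} is admissible for every $x$.
Define
\[
 q_\kappa(u)=\|u\|^2-\sum_{k\ge1}\kappa_kW_k(u),\qquad
 \Lambda(\kappa)=\sup_{\|u\|=1}\sum_{k\ge1}\kappa_kW_k(u).
\]
By \eqref{Wbound} and \eqref{tail} the form $\sum\kappa_kW_k$ is
compact in $\HH$, and
\begin{equation}\label{Lip}
 |q_\kappa(u)-q_{\kappa'}(u)|\le
 C_\beta\|u\|^2\sup_kk^\beta|\kappa_k-\kappa'_k| .
\end{equation}

\begin{prop}\label{split}
For $u\in\LL$
\begin{equation}\label{splitting}
 Q(u)=\int q_{\kappa(x)}(u(x))\,dx+\frac14\iint
 \mathcal K_{x,y}\bigl(u(x)-u(y)\bigr)\,dxdy,
\end{equation}
where
$\mathcal K_{x,y}(z)=\sum_{n,m}K_{n-m}(x,y)z_n\overline{z_m}\ge0$ for
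all $z\in\HH$ and $x\ne y$.
\end{prop}

\begin{proof}
Put $z=u(x)-u(y)$. The kernels are symmetric, so for $n\ne m$
\[
 \iint K_{n-m}\,u_n(x)\overline{u_m(y)}
 =\int\kappa_{n-m}\,u_n\overline{u_m}
 -\frac12\iint K_{n-m}\,z_n\overline{z_m}.
\]
By Lemma~\ref{schur} these terms are absolutely summable. Substitute
them in \eqref{Q}. The last term of \eqref{Q} supplies the diagonal
$n=m$ of $\mathcal K$, and we get \eqref{splitting}. Further, with
$\rho=(x-y)^2+a^2(x^2+y^2)^2>0$,
\[
 K_k(x,y)=\frac1\pi\int_0^\infty e^{-r\rho}\,e^{-rt^2|k|^{2\gamma}}dr .
\]
The last factor is the characteristic function of a symmetric stable
law. So $K_k(x,y)$ is a positive definite function of $k$.
\end{proof}

The following facts about the local form are also proved in the
Appendix. Part (b) is the monotonicity principle which goes back to
Bergmann and Rainer \cite{BR}; see \cite{R} for a recent comparison
theorem of this kind.

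\begin{lemma}\label{local}
Let $\kappa$ be admissible.

{\rm(a)} $\Lambda(\kappa)\ge\kappa_1$ is a simple eigenvalue. Its
normalized eigenvector $u$ can be chosen positive. It is even,
nonincreasing in $|n|$, and summable.

{\rm(b)} For this vector $W_k(u)\ge0$ for all $k$, and
$W_1(u)\ge u_{1/2}^2$. If $\kappa'\ge\kappa$ is admissible, then
\[
 \Lambda(\kappa)\le\Lambda(\kappa')-(\kappa_1'-\kappa_1)u_{1/2}^2 .
\]

{\rm(c)} $q_\kappa(h)\ge\|h\|^2$ for every odd sequence $h\in\HH$.
\end{lemma}

The critical temperature $T_0$ of the $\gamma$-model is given by
\[
 (2\pi T_0)^\gamma=t_0:=\Lambda\bigl((k^{-\gamma})_{k\ge1}\bigr).
\]
Let $\kappa^0_k=t_0^{-1}k^{-\gamma}$ and $q_0=q_{\kappa^0}$, and let
$v$ be the eigenvector of Lemma~\ref{local} for $\kappa^0$. For some
$g>0$
\begin{equation}\label{gap}
 q_0(\psi v+w)=q_0(w)\ge g\|w\|^2,\qquad\psi\in\mathbb C,\quad w\perp v .
\end{equation}
Put $v^{(2)}_n=v_n^2\operatorname{sgn}n$. Our results are expressed by
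three constants which depend on $\gamma$ only:
\begin{equation}\label{const}
 A=\frac12\Bigl(\sum_nv_n\Bigr)^2,\qquad
 B=\frac2{t_0^3}\sum_{k\ge1}\frac{W_k(v)}{k^{3\gamma}},\qquad
 \Gamma=\frac14\,q_0(v^{(2)}).
\end{equation}
They are finite and positive by parts (a), (b), (c) of
Lemma~\ref{local}, respectively.

Part (b) with $\kappa'_k=t^{-1}k^{-\gamma}$ also shows that
$\Lambda(\kappa(x))<t_0/t$ for $x\ne0$. If $T\ge T_0$, then $Q(u)>0$
for all $u\ne0$ by Proposition~\ref{split}. Since the spectrum below
$1$ is discrete,
\begin{equation}\label{above}
 \lambda_1^\sharp(a,T)>0\quad\text{for all }a>0,\ T\ge T_0 .
\end{equation}

\medskip
3. We pass to the critical scale. Fix $\nu\in\R$ and put
\begin{equation}\label{window}
 \e=a^{2/5},\qquad T=T_0(1-\nu\e),\qquad X=\e x,\qquad
 q_{\e,X}=q_{\kappa(X/\e)} .
\end{equation}
We take $\e$ so small that $t_0/2\le t\le2t_0$. Constants may depend on
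$\nu$.

\begin{lemma}\label{expand}
{\rm(a)} For $|X|\le R$
\[
 \bigl|q_{\e,X}(u)-q_0(u)-\e\,r_X(u)\bigr|\le C_R\,\e^{3/2}\|u\|^2,
\]
where $r_X=\sum_k\bigl(2X^4(\kappa_k^0)^3-\gamma\nu\kappa_k^0\bigr)W_k$.
In particular $r_X(v)=BX^4-\gamma\nu$.

{\rm(b)} For all $X$
\[
 q_{\e,X}(u)\ge\bigl(b\min(1,\e X^4)-C\e\bigr)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
(a) Let $p=tk^\gamma$, $x=X/\e$, $y=x+z$. Since $a^2=\e^5$,
\[
 \bigl|a^2(x^2+y^2)^2-4\e X^4\bigr|\le C_R\bigl(\e^2|z|+a^2z^4\bigr).
\]
Compare $\pi K_k$ with $(p^2+4\e X^4+z^2)^{-1}$. For $|z|\le1/a$ we
bound the difference by $C_R(\e^2|z|+a^2z^4)(p^2+z^2)^{-2}$, and for
$|z|>1/a$ by $z^{-2}$. Integration in $z$ gives
\[
 \bigl|\kappa_k(x)-(p^2+4\e X^4)^{-1/2}\bigr|\le C_R(\e^2+a)\le C_R\,\e^2 .
\]
The left side is also at most $1/p$, hence at most
$C_R\,\e^{3/2}p^{-1/4}$. Finally,
$1/p=\kappa_k^0(1+\gamma\nu\e+O(\e^2))$, so
\[
 \kappa_k(x)=\kappa_k^0+\e\bigl(\gamma\nu\kappa_k^0-2X^4(\kappa_k^0)^3\bigr)
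 +O\bigl(\e^{3/2}k^{-\gamma/4}\bigr).
\]
It remains to use \eqref{Wbound} with $\beta=\gamma/4$.

(b) We have to bound $\Lambda=\Lambda(\kappa(x))$ from above, and we
may assume $\Lambda\ge1/2$. Let $u$ be the eigenvector of
Lemma~\ref{local}. By \eqref{Wbound}, \eqref{tail} and the monotonicity
of $u$, for every integer $N\ge1$
\[
 \tfrac12\le C[u]_\gamma^2\le C\bigl(N^{-\gamma}+2N^2u_{1/2}^2\bigr).
\]
A large fixed $N$ gives $u_{1/2}^2\ge b$. Now Lemma~\ref{local}(b) and
\eqref{kappa} yield
\[
 \Lambda\le\frac{t_0}t-b\Bigl(\frac1t-\frac1{\sqrt{t^2+\e X^4}}\Bigr)
 \le1+C\e-b\min(1,\e X^4).\qedhere
\]
\end{proof}

\medskip
4. For $u\in\LL$ let $G_\e(u)$ be $\e^{-1}$ times the value of $Q$ on
the function $\sqrt\e\,u(\e x)$. By Proposition~\ref{split}
\begin{equation}\label{G}
 G_\e(u)=\frac1\e\int q_{\e,X}(u(X))\,dX+P_\e(u),
\end{equation}
\[
 P_\e(u)=\frac14\iint\mathcal P_{X,Y}\bigl(u(X)-u(Y)\bigr)\,dXdY,
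\]
where
\begin{equation}\label{P}
 \mathcal P_{X,Y}(z)=\frac1\pi\sum_{n,m}
 \frac{z_n\overline{z_m}}
 {\e^2t^2|n-m|^{2\gamma}+(X-Y)^2+\e^3(X^2+Y^2)^2}\ge0 .
\end{equation}
Let $M=A|D|+BX^4$ be the operator in $L^2(\R)$ with the form
\[
 M[\psi]=\frac A{2\pi}\iint\frac{|\psi(X)-\psi(Y)|^2}{(X-Y)^2}\,dXdY
 +B\int X^4|\psi|^2dX .
\]
Its spectrum is discrete, and $C_0^\infty$ is a form core.

\begin{prop}\label{limit}
{\rm(a)} If $\psi\in C_0^\infty$, then
$G_\e(\psi v)\to M[\psi]-\gamma\nu\|\psi\|_2^2$ as $\e\to0$.

{\rm(b)} Let $\|u_\e\|_\LL\le C$ and $G_\e(u_\e)\le C$ along a sequence
$\e\to0$. Then a subsequence converges in $\LL$ to a function of the
form $\psi(X)v$, and along it
\[
 M[\psi]-\gamma\nu\|\psi\|_2^2\le\liminf G_\e(u_\e).
\]
\end{prop}

\begin{proof}
Since $v$ is positive and summable,
\begin{equation}\label{Pv}
 \mathcal P_{X,Y}(v)\le\frac{2A}{\pi(X-Y)^2},\qquad
 \mathcal P_{X,Y}(v)\to\frac{2A}{\pi(X-Y)^2},
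\end{equation}
and the convergence is uniform on compact sets off the diagonal.
Dominated convergence and Lemma~\ref{expand}(a) give (a).

In (b), Lemma~\ref{expand}(b) and $P_\e\ge0$ imply
\begin{equation}\label{tight}
 P_\e(u_\e)\le C,\qquad\int\min(\e^{-1},X^4)\|u_\e(X)\|^2dX\le C .
\end{equation}
Let $I=[-R,R]$, where $R$ is so large that $q_{\e,X}\ge0$ off $I$ for
small $\e$. Write $u_\e=\psi_\e v+w_\e$ with $w_\e(X)\perp v$. By
Lemma~\ref{expand}(a) and \eqref{gap}
\begin{equation}\label{w}
 \int_I\|w_\e\|^2dX\le C_R\,\e .
\end{equation}

The forms \eqref{P} are not uniformly bounded in $\HH$, because
$z\mapsto\sum z_n$ is not a bounded functional. But they grow slowly
enough. Fix $0<\delta<1/2$ and let
\[
 \Delta=\{(X,Y)\in I^2:\ |X-Y|\ge\delta\}.
\]
On $\Delta$ the denominator in \eqref{P} is at least $\delta^2$, and at
least $(\e t|n-m|^\gamma)^{1/2}\delta^{3/2}$. Lemma~\ref{schur} with
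$\beta=\gamma/2$ gives
$\mathcal P_{X,Y}(z)\le C_\delta\,\e^{-1/2}\|z\|^2$ there. By \eqref{w}
\[
 \iint_\Delta\mathcal P_{X,Y}\bigl(w_\e(X)-w_\e(Y)\bigr)\le
 C_{R,\delta}\,\e^{1/2}.
\]
As $\mathcal P\ge0$, we may restrict the integral in $P_\e$ to $\Delta$
and use the triangle inequality for the resulting seminorm. With
\eqref{Pv} we obtain
\begin{equation}\label{kin}
 P_\e(u_\e)\ge\frac A{2\pi}\iint_\Delta
 \frac{|\psi_\e(X)-\psi_\e(Y)|^2}{(X-Y)^2}-o(1),\qquad\e\to0 .
\end{equation}

Choose a subsequence such that $\psi_\e\to\psi$ weakly in $L^2$. Put
$f^\delta(X)=\delta^{-1}\int_{X+\delta}^{X+2\delta}f$. By the Cauchy
inequality, \eqref{kin} and \eqref{tight},
\[
 \limsup_{\e\to0}\int_{|X|\le R-1}|\psi_\e-\psi_\e^\delta|^2dX\le C\delta,
\]
with $C$ independent of $\delta$. For fixed $\delta$ the averaging is
locally compact, so $\psi_\e^\delta\to\psi^\delta$ in $L^2_{loc}$.
Letting $\delta\to0$ we see that $\psi_\e\to\psi$ in $L^2_{loc}$.
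Together with \eqref{w} and \eqref{tight} this gives $u_\e\to\psi v$
in $\LL$.

Since $q_0\ge0$, Lemma~\ref{expand}(a) and \eqref{kin} now show that
\[
 \liminf G_\e(u_\e)\ge\int_I(BX^4-\gamma\nu)|\psi|^2
 +\frac A{2\pi}\iint_\Delta\frac{|\psi(X)-\psi(Y)|^2}{(X-Y)^2}.
\]
Let $\delta\to0$ and $R\to\infty$.
\end{proof}

\medskip
5. Let $0<\mu_1^\sharp\le\mu_2^\sharp\le\dots$ be the eigenvalues of
$M$ on functions of parity $\sharp$. They are $A^{4/5}B^{1/5}$ times
those of $|D|+X^4$. In the regime \eqref{window}
\begin{equation}\label{eig}
 \e^{-1}\lambda_j^\sharp(a,T)\to\mu_j^\sharp-\gamma\nu .
\end{equation}
For the upper bound, apply Proposition~\ref{limit}(a) on
$j$-dimensional subspaces of $C_0^\infty$ of parity $\sharp$. In
particular $\lambda_j^\sharp<1$ for small $a$, so there are orthonormal
eigenfunctions for $\lambda_1^\sharp,\dots,\lambda_j^\sharp$. By
Proposition~\ref{limit}(b), every sequence $a\to0$ has a subsequence
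along which the rescaled eigenfunctions converge to an orthonormal
system $\psi_1v,\dots,\psi_jv$. The same proposition, applied to their
linear combinations, gives
\[
 M[\psi]-\gamma\nu\le\liminf\e^{-1}\lambda_j^\sharp
\]
for every unit vector $\psi$ in the span of the $\psi_i$. The lower
bound follows by min-max. For $j=1$ the argument also shows that
$\psi_1$ is a ground state of $M$ in the parity $\sharp$.

This ground state is unique. For $\psi$ of parity $\sharp$ we have
\begin{equation}\label{half}
 M[\psi]=\frac A\pi\int_0^\infty\!\!\int_0^\infty J^\sharp\,
 |\psi(X)-\psi(Y)|^2dXdY+\int_0^\infty V^\sharp|\psi|^2dX,
\end{equation}
where
\[
 J^{e,o}=\frac1{(X-Y)^2}\pm\frac1{(X+Y)^2}>0,\qquad
 V^e=2BX^4,\qquad V^o=2BX^4+\frac{4A}{\pi X}.
\]
Comparing $\psi$ with $|\psi|$ on $(0,\infty)$, we see that a ground
state has constant phase there. Two orthogonal ground states would have
disjoint supports, and a suitable linear combination of them would
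change sign. So $\mu_1^\sharp$ is simple. We denote by $\phi^\sharp$
its normalized eigenfunction which is nonnegative on $(0,\infty)$.

To return to the temperature we use a dilation, as was done for the toy
model in \cite{M}.

\begin{lemma}\label{scale}
For all $a,T>0$, with $\tau=(T/T_0)^\gamma$,
\[
 \tau\bigl(1-\lambda_j^\sharp(a,T)\bigr)=1-\lambda_j^\sharp(a\tau,T_0).
\]
\end{lemma}

\begin{proof}
The substitution $x=\tau x'$, $y=\tau y'$ turns $K_k(x,y)\,dy$ into
$\tau^{-1}K_k(x',y')\,dy'$ with the parameters $(a\tau,T_0)$. The form
$Q(u)-\|u\|_\LL^2$ is linear in the kernels.
\end{proof}

Fix $a$ and let $T\to0$. By \eqref{eig} with $\nu=0$ the right side in
Lemma~\ref{scale} tends to $1$, so $\lambda_j^\sharp(a,T)\to-\infty$.
By \eqref{above} and continuity, $\lambda_j^\sharp(a,\cdot)$ has a
root, and all its roots lie in $(0,T_0)$. At any root $\tau<1$, and as
$a\to0$
\[
 \tau=1-\lambda_j^\sharp(a\tau,T_0)=1-(\mu_j^\sharp+o(1))(a\tau)^{2/5}.
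\]
Hence $\tau=1-\mu_j^\sharp a^{2/5}+o(a^{2/5})$. A dilation by
$\tau\to1$ does not change the limit of the eigenfunctions, and we
arrive at the first main result.

\begin{teo}\label{T1}
Let $0<\gamma<1$, $\sharp\in\{e,o\}$ and $j\ge1$. For every $a>0$ the
equation $\lambda_j^\sharp(a,T)=0$ has a root, and all its roots lie in
$(0,T_0)$. For any choice of the root $T_j^\sharp(a)$
\[
 T_j^\sharp(a)=T_0\Bigl(1-\frac{\mu_j^\sharp}\gamma\,a^{2/5}
 +o(a^{2/5})\Bigr),\qquad a\to0 .
\]
Here $\mu_j^\sharp$ is the $j$-th eigenvalue of $A|D|+BX^4$ in the
parity $\sharp$, and $A$, $B$ are given by \eqref{const}. At
$T=T_1^\sharp(a)$ the normalized solutions $u$ of \eqref{lin} of parity
$\sharp$, multiplied by suitable constant phases, satisfy
\[
 a^{-1/5}u(a^{-2/5}X)\to\phi^\sharp(X)\,v\quad\text{in }\LL .
\]
\end{teo}

\medskip
6. Now we turn to the nonlinear system. Let $\mathcal A^\sharp$ be the
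convex set of measurable families $(s_n(x),c_n(x))_{n>0}$ such that $s$
has parity $\sharp$ in $x$, $c$ is even in $x$, and
\[
 d_n:=1-|s_n|^2-c_n^2\ge0,\qquad\sum_{n>0}n\int(1-c_n)\,dx<\infty .
\]
A prime will mean that the argument is $y$ instead of $x$. Up to a
positive factor depending on $T$, the free energy counted from the
normal state is
\begin{equation}\label{F}
 F=4\sum_{n>0}n\int(1-c_n)+\sum_{n,m>0}\iint
 \Bigl[K^-_{nm}(1-c_nc'_m)-K^+_{nm}\re s_n\overline{s'_m}\Bigr].
\end{equation}
This is the spin chain form of the Eliashberg functional \cite{YA},
with the variable $x$ added. It is well defined, with values in
$(-\infty,+\infty]$, because it can be regrouped as
\begin{multline}\label{F2}
 F=4\sum_{n>0}n\int(1-c_n)
 +\sum_{\substack{n,m>0\\ n\ne m}}\iint K^-_{nm}(1-c_nc'_m)\\
 +\sum_{n>0}\iint K^-_{nn}\bigl(1-c_nc'_n-\re s_n\overline{s'_n}\bigr)
 -\mathcal N(s).
\end{multline}
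The three integrands are nonnegative. The quadratic form $\mathcal N$
contains only the kernels $K_k$, $k\ne0$, and is compact for the same
reason as in Sect.~1.

Put $h_n=c_n-1$. Extend $s$ evenly and $h$ oddly to $n<0$. For $n>0$
\begin{equation}\label{constraint}
 -2h_n=|s_n|^2+h_n^2+d_n,
\end{equation}
so $s,h\in\LL$. The nonlinear functional is expressed by the form $Q$
of the linear problem:
\begin{equation}\label{FQ}
 F=Q(s)+Q(h)+\sum_{n>0}\int
 \Bigl(2n+\kappa_0+2\sum_{1\le k<n}\kappa_k\Bigr)d_n\,dx .
\end{equation}
To check this, use in the terms with $K_0$ the identity
\[
 2\bigl(1-c_nc'_n-\re s_n\overline{s'_n}\bigr)
 =|s_n-s'_n|^2+|h_n-h'_n|^2+d_n+d'_n .
\]
In the other terms, which converge absolutely, write
$1-c_nc'_m=-h_n-h'_m-h_nh'_m$ and apply \eqref{tel} and
\eqref{constraint}.

From here to the end of the section $T$ is as in \eqref{window}. Put
$s(x)=\sqrt\e\,S(\e x)$ and $h(x)=\e H(\e x)$. Then \eqref{FQ} gives
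\begin{equation}\label{FG}
 F/\e\ge G_\e(S)+\e\,G_\e(H),\quad\text{with equality if }d=0 .
\end{equation}

\begin{lemma}\label{exist}
For small $a$
\begin{equation}\label{coerc}
 F/\e\ge\|S\|_\LL^2+\tfrac12\|H\|_\LL^2-C\quad\text{on }\mathcal A^\sharp .
\end{equation}
The functional $F$ attains its minimum on $\mathcal A^\sharp$. Every
minimizer solves \eqref{El1}--\eqref{El2}; in particular, it has $d=0$.
\end{lemma}

\begin{proof}
By \eqref{G} and Lemma~\ref{local}(c)
\begin{equation}\label{H}
 \e\,G_\e(H)\ge\int q_{\e,X}(H(X))\,dX\ge\|H\|_\LL^2,
\end{equation}
and $\|H(X)\|^2\ge\frac14|S_{1/2}(X)|^4$ by \eqref{constraint}. By
Lemma~\ref{expand}(b) there is $R$ such that
$\e^{-1}q_{\e,X}(u)\ge\|u\|^2$ for $|X|>R$ and small $\e$. For
$|X|\le R$ write $u=\psi v+w$, $w\perp v$. Since $v_{1/2}>0$, we have
$\|u\|^2\le C(|u_{1/2}|^2+\|w\|^2)$. So for small $\e$
\[
 \frac{q_{\e,X}(u)}\e\ge\frac g\e\|w\|^2-C\|u\|^2
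 \ge\|u\|^2-C'|u_{1/2}|^2\ge\|u\|^2-\frac18|u_{1/2}|^4-C .
\]
Put $u=S(X)$ and integrate. With \eqref{FG} and \eqref{H} this proves
\eqref{coerc}.

Hence for fixed $a$ a minimizing sequence has a subsequence for which
$s$ and $h$ converge weakly in $\LL$. The conditions $d_n\ge0$ and the
parities pass to the limit, and $\mathcal N(s)$ converges. Restrict the
three nonnegative terms in \eqref{F2} to finitely many indices and to
$x,y$ in a compact subset of $\R\setminus\{0\}$. The kernels are bounded
there, so the restricted terms are weakly continuous. The full terms
are their suprema and are therefore weakly lower semicontinuous. So the
limit belongs to $\mathcal A^\sharp$ and is a minimizer.

Let $(s,c)$ be any minimizer. Replacing $c$ by $|c|$ increases no term
of \eqref{F2}, and it decreases the first one unless $c\ge0$. Thus
$c\ge0$. Define $\Phi_n$, $\widetilde\omega_n$ by \eqref{El1}. By
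Lemma~\ref{schur} and \eqref{tel} they are locally square integrable on
$\R\setminus\{0\}$, and $\widetilde\omega_n\ge2\pi Tn>0$.

Fix $n$ and a symmetric compact set $E\subset\R\setminus\{0\}$. On $E$
move $(s_n,c_n)$ along the segment towards the right side of
\eqref{El2}. This preserves $\mathcal A^\sharp$. As $\kappa_0$ is
bounded on $E$, the functional $F$ is a quadratic polynomial along the
segment. Its initial derivative is
\[
 -\frac2{\pi T}\int_E\Bigl(\sqrt{|\Phi_n|^2+\widetilde\omega_n^2}
 -\re\Phi_n\overline{s_n}-\widetilde\omega_nc_n\Bigr)dx .
\]
The derivative cannot be negative, while the integrand is nonnegative.
So the integrand vanishes almost everywhere, which is \eqref{El2}.
\end{proof}

The limit of $F/\e$ will be the functional
\begin{equation}\label{GL}
 \mathcal E_\nu(\psi)=A\langle|D|\psi,\psi\rangle+
 \int\Bigl((BX^4-\gamma\nu)|\psi|^2+\Gamma|\psi|^4\Bigr)dX .
\end{equation}

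For the upper bound let $\psi\in C_0^\infty$ have parity $\sharp$. Take
$S=\psi v$ and $c_n=\sqrt{1-|s_n|^2}$. Then for $n>0$
\[
 H_n=f_\e(|\psi|^2v_n^2),\qquad f_\e(r)=\frac{\sqrt{1-\e r}-1}\e .
\]
On bounded intervals and for small $\e$ we have $|f'_\e|\le1$ and
$f_\e(r)=-r/2+O(\e r^2)$. Therefore
$H(X)\to-\frac12|\psi(X)|^2v^{(2)}$ in $\HH$, uniformly in $X$. Also
\[
 \sum_n|H_n(X)-H_n(Y)|\le C\bigl||\psi(X)|^2-|\psi(Y)|^2\bigr|,
\]
so $P_\e(H)\le C$. By Lemma~\ref{expand}(a),
$\e\,G_\e(H)\to\Gamma\int|\psi|^4$. By \eqref{FG} and
Proposition~\ref{limit}(a), $F/\e\to\mathcal E_\nu(\psi)$. The form
domain of $M$ embeds in $L^4$, so by density
\begin{equation}\label{upper}
 \limsup_{a\to0}\ \e^{-1}\min_{\mathcal A^\sharp}F\le
 \inf_\sharp\mathcal E_\nu,
\end{equation}
where the infimum is taken over all $\psi$ of parity $\sharp$.

For the lower bound take minimizers along any sequence $a\to0$. They
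have $F\le0$. By \eqref{coerc}, \eqref{FG} and \eqref{H}, the functions
$S$, $H$ are bounded in $\LL$ and $G_\e(S)\le0$. By
Proposition~\ref{limit}(b) we may assume that $S\to\psi v$ in $\LL$ and
that $H$ converges weakly. Since $d=0$, for each $n>0$
\[
 -2H_n=|S_n|^2+\e H_n^2\to|\psi|^2v_n^2\quad\text{in }L^1 .
\]
So the weak limit of $H$ is $-\frac12|\psi|^2v^{(2)}$. On odd sequences
the forms $q_{\e,X}$ are nonnegative, and they tend to $q_0$ in norm,
locally uniformly in $X$. By \eqref{H} and weak lower semicontinuity,
$\liminf\e\,G_\e(H)\ge\Gamma\int|\psi|^4$. Hence
$\liminf F/\e\ge\mathcal E_\nu(\psi)$. In view of \eqref{upper}, $\psi$
minimizes $\mathcal E_\nu$ in the parity $\sharp$.

By \eqref{half} such a minimizer has constant phase on $(0,\infty)$.
Its modulus is unique by the standard convexity argument (see
\cite{BBL}). Indeed, $(\sqrt\rho-\sqrt{\rho'})^2$ is convex in
$(\rho,\rho')$, so on functions nonnegative on $(0,\infty)$ the
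functional $\mathcal E_\nu$ is strictly convex in $\rho=\psi^2$. Call
this minimizer $\psi_\nu^\sharp$. Since $\Gamma>0$, it is nonzero
exactly when $\gamma\nu>\mu_1^\sharp$. If $\gamma\nu<\mu_1^\sharp$, then
$\lambda_1^\sharp>0$ for small $a$ by \eqref{eig}. In that case
\eqref{FQ} and \eqref{H} give $F>0$ except at the normal state. We have
obtained the second main result.

\begin{teo}\label{T2}
Let $0<\gamma<1$, $\sharp\in\{e,o\}$, $\nu\in\R$ and
$T=T_0(1-\nu a^{2/5})$. For small $a$ the free energy \eqref{F} has
minimizers on $\mathcal A^\sharp$, and each of them solves the
Eliashberg system \eqref{El1}--\eqref{El2}. As $a\to0$,
\[
 a^{-2/5}\min_{\mathcal A^\sharp}F\to\mathcal E_\nu(\psi_\nu^\sharp).
\]
For any minimizers, after multiplying $s$ by suitable constant phases,
\[
 a^{-1/5}s(a^{-2/5}X)\to\psi_\nu^\sharp(X)\,v\quad\text{in }\LL .
\]
Here $\psi_\nu^\sharp$ is the minimizer of \eqref{GL} in the parity
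$\sharp$, unique up to a phase. If $\gamma\nu>\mu_1^\sharp$, then
$\psi_\nu^\sharp\ne0$. If $\gamma\nu<\mu_1^\sharp$, then for small $a$
the only minimizer of $F$ on $\mathcal A^\sharp$ is the normal state.
\end{teo}

\textbf{Remark}. The profile $\phi^o$, and every nonzero
$\psi_\nu^o$, is nonnegative on $(0,\infty)$. By \eqref{half} it is
square integrable there with both weights $1/X$ and $X^4$, so it cannot
be monotone. This confirms, in the limit $a\to0$, the non-monotonic
$d$-wave gap predicted in \cite{KC1,KC2}.

\medskip
7. In \eqref{K} the polarization was frozen at the hot spot. Between
two general points of the Fermi surface the one-loop $2k_F$
polarization (see \cite{AIM,KC2}) has the form
\begin{equation}\label{Pi}
 \Pi(\Omega)=\Bigl(\sqrt{\Omega^2+E^2}-E\Bigr)^{1/2},\qquad
 E=\frac{\eta^2}8(x+y)^2,
\end{equation}
with a constant $\eta>0$. In this section we replace
$|2\pi Tk|^{2\gamma}$ in \eqref{K} by $\Pi(2\pi T|k|)$, and we consider
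$2\pi T\ge1$. The value $\eta=0$ would give back $\gamma=1/4$.

First we check that Sect.~1 and Proposition~\ref{split} remain valid.
For $\Omega>0$ we have
$\Pi=\sqrt2\operatorname{Im}(E+i\Omega)^{1/2}$, so
\[
 \Pi'>0,\qquad
 \Pi''=\tfrac{\sqrt2}4\operatorname{Im}(E+i\Omega)^{-3/2}\le0 .
\]
Thus $K_k(x,y)$ is a convex function of $|k|$ which decreases to $0$.
By P\'olya's criterion it is positive definite in $k$. Concavity and
$\Pi(0)=0$ also give $\Omega\Pi'\le\Pi$, which suffices for the
continuity in $T$.

It remains to bound $\kappa_k$. Let $z=y-x$ and $\Omega\ge1$. Then
\[
 \Pi\ge\frac\Omega{\sqrt\Omega+\eta|x|+\eta|z|},\qquad
 \frac\Omega{|z|}+z^2\ge\Omega^{2/3}\ge\sqrt\Omega,
\]
and consequently
\begin{equation}\label{den}
 \Pi+z^2\ge b\min\bigl(\sqrt\Omega,\ \Omega/|x|\bigr)+z^2/2 .
\end{equation}
Introduce the new scale
\[
 X=\sqrt a\,x,\qquad\theta=2\pi T\sqrt a .
\]
From \eqref{den} and $\kappa_k(x)\le1/(ax^2)$ we get
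\begin{equation}\label{env}
 \kappa_k(x)\le Ca^{1/8}(\theta k)^{-1/4}
 +C\min\Bigl(\sqrt{\frac{|X|}{\theta k}},\ \frac1{X^2}\Bigr).
\end{equation}
The minimum is at most $(\theta k)^{-2/5}$. So $\kappa_k(x)\le Ck^{-1/4}$
uniformly in $x$, in $a\le1$, and in $\theta$ bounded away from $0$.
This completes the check.

Let $a\to0$, and let $\theta$ and $X$ converge to nonzero finite
limits, denoted by the same letters. For fixed $k$ and $z$ we have
$\Pi\to\theta k/(\eta|X|)$ and $a^2(x^2+y^2)^2\to4X^4$. By \eqref{den}
and dominated convergence
\begin{equation}\label{kinf}
 \kappa_k(x)\to\Bigl(\frac{\theta k}{\eta|X|}+4X^4\Bigr)^{-1/2}.
\end{equation}
If instead $X\to0$ or $|X|\to\infty$, both sides tend to $0$ by
\eqref{env}. So for each $k$ the convergence \eqref{kinf} is uniform in
$X$ and locally uniform in $\theta$. Both sides are $O(k^{-1/4})$, so
we may apply \eqref{Lip} with $\beta=1/8$. Put
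\[
 \ell(Y)=\Lambda\Bigl(\bigl((k/Y+4Y^4)^{-1/2}\bigr)_{k\ge1}\Bigr),
 \quad Y>0,\qquad\ell(0)=0 .
\]
Since $\Lambda$ is homogeneous, we obtain, with the same uniformity,
\begin{equation}\label{Lam}
 \Lambda(\kappa(x))=(\eta/\theta)^{2/5}\,
 \ell\bigl((\eta/\theta)^{1/5}|X|\bigr)+o(1).
\end{equation}
The function $\ell$ is positive on $(0,\infty)$. By the same use of
\eqref{Lip} it is continuous and vanishes at $0$ and at $\infty$. Let
$\ell_*$ be its maximum, an absolute constant, and let
$\mathcal Y\subset(0,\infty)$ be the compact set where it is attained.
The maximum in $X$ of the main term of \eqref{Lam} equals $1$ when
$\theta=\theta_*:=\eta\,\ell_*^{5/2}$.

Fix $\theta>\theta_*$. Then $\sup_x\Lambda(\kappa(x))<1$ for small $a$.
By Lemma~\ref{local}(b) this persists at all higher temperatures, and
$\lambda_1^\sharp>0$ there by Proposition~\ref{split}.

Fix $\theta<\theta_*$. Then there are $X_0>0$ and a finitely supported
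even sequence $u$ such that $q_{\kappa(x)}(u)\le-b$ for all $X$ near
$\pm X_0$ and all small $a$. Let $\psi$ run over a $j$-dimensional
space of smooth functions of parity $\sharp$ supported in these
neighborhoods. By \eqref{splitting} and $K_k\le\pi^{-1}(x-y)^{-2}$
\[
 Q\bigl(\psi(\sqrt a\,x)u\bigr)\le-b\,a^{-1/2}\|\psi\|_2^2
 +\frac12\Bigl(\sum|u_n|\Bigr)^2\langle|D|\psi,\psi\rangle .
\]
So $\lambda_j^\sharp<0$ for small $a$. It follows that
$\lambda_j^\sharp(a,\cdot)$ has a largest root and that the
corresponding $\theta$ tends to $\theta_*$.

Finally, a normalized solution $u$ of \eqref{lin} at this root
satisfies
\[
 0=Q(u)\ge\int\bigl(1-\Lambda(\kappa(x))\bigr)\|u(x)\|^2dx .
\]
By \eqref{Lam} the factor $1-\Lambda(\kappa(x))$ is at least $-o(1)$
everywhere. It is at least a positive constant when $|X|$ lies outside
a fixed neighborhood of $\ell_*^{1/2}\mathcal Y$. This proves the third
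main result.

\begin{teo}\label{T3}
Take the polarization \eqref{Pi} with fixed $\eta>0$. For each $j\ge1$,
each parity $\sharp$ and small $a$, the equation
$\lambda_j^\sharp(a,T)=0$ has a largest root $T_j^\sharp(a)$, and
\[
 \lim_{a\to0}\sqrt a\;T_j^\sharp(a)=\frac\eta{2\pi}\,\ell_*^{5/2}.
\]
For every neighborhood $U$ of the compact set
$\ell_*^{1/2}\mathcal Y\subset(0,\infty)$, the corresponding normalized
solutions of \eqref{lin} satisfy
\[
 \int_{\sqrt a\,|x|\notin U}\|u(x)\|^2dx\to0 .
\]
\end{teo}

\medskip
8. Comments and questions.

8.1. The toy model leads to the operator $|D|+2X^4$ \cite{MS}. By
Theorem~\ref{T1} it predicts the correct exponent and, up to a
dilation, the correct profile for the interaction \eqref{K}. The
frequency sum and the self-energy affect only $T_0$ and the constants.
Theorem~\ref{T3} shows the limit of this universality: the passages
$\eta\to0$ and $a\to0$ do not commute. It is an instance of the
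competition between the variables $x-y$ and $x+y$ which Mityagin asked
about in \cite[Sect.~7.2]{M}.

8.2. All results above are theorems about the Eliashberg equations with
the stated kernels. We do not derive these equations from a many-body
Hamiltonian. We have also not proved that the root $T_j^\sharp(a)$, or
the minimizer of $F$ up to a phase, is unique for fixed $a$; the
asymptotics hold for every choice. The compactness argument gives no
rate for the remainders.

8.3. Does $\ell$ have a single maximum, and is it nondegenerate? If so,
balancing the two terms of \eqref{splitting} suggests a relative
correction of order $a^{1/3}$ in Theorem~\ref{T3}, governed by
$|D|+X^2$. We leave this as a conjecture.

\begin{center}
Appendix\\ Sums over Matsubara frequencies.
\end{center}

\begin{proof}[Proof of Lemma~\ref{schur}]
We use the Schur test. Put $\alpha=1-\beta/2$. Then $\alpha,\beta<1$
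and $\alpha+\beta>1$. Splitting the sum into the ranges $|m|<|n|/2$,
$|n|/2\le|m|\le2|n|$ and $|m|>2|n|$, we get
\[
 \sum_{m\ne n}|n-m|^{-\beta}\Bigl(\frac{|n|}{|m|}\Bigr)^\alpha
 \le C_\beta|n|^{1-\beta}.
\]
Write $|u_n||u'_m|$ as the product of $|u_n||n/m|^{\alpha/2}$ and
$|u'_m||m/n|^{\alpha/2}$, and apply the Cauchy inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
(a) The indicator of $\{\pm\frac12\}$ has norm $1$, and for it $W_1=1$
and $W_k=0$, $k\ge2$. So $\Lambda=\Lambda(\kappa)\ge\kappa_1>0$, and
$\Lambda$ is an eigenvalue by compactness. The off-diagonal entries of
$\sum\kappa_kW_k$ are positive. Hence every maximizer is a constant
multiple of a nonnegative vector $u$. The equation
\begin{equation}\label{EL}
 \Bigl(\Lambda|n|+\sum_{1\le k<|n|}\kappa_k\Bigr)u_n
 =\frac12\sum_{m\ne n}\kappa_{|n-m|}u_m
\end{equation}
shows that $u>0$. Two positive vectors are not orthogonal, so $\Lambda$
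is simple, and $u$ is even by symmetry. By \eqref{EL} and
Lemma~\ref{schur}
\[
 \sum_nu_n\le C\sum_{n\ne m}|n-m|^{-\beta}|n|^{-1}u_m
 \le C\Bigl(\sum_n|n|^{-1-\beta}\Bigr)^{1/2}[u]_\beta<\infty .
\]

For the monotonicity put, in this paragraph only, $\kappa_0=\kappa_1$,
and let $p_n=2\Lambda|n|+\kappa_1+2\sum_{1\le k<|n|}\kappa_k$. The form
\[
 \sum_np_n|z_n|^2-\sum_{n,m}\kappa_{|n-m|}z_n\overline{z_m}
 =2\Bigl(\Lambda\|z\|^2-\sum_{k\ge1}\kappa_kW_k(z)\Bigr)
\]
is nonnegative and vanishes only on multiples of $u$. Let $u^*$ be the
even rearrangement of $u$ which is nonincreasing in $|n|$. Passing from
$u$ to $u^*$ does not increase the first sum, because $p_n$ increases
with $|n|$. It does not decrease the second sum. This is the
Hardy--Littlewood inequality \cite[Theorem 371]{HLP}: a bilinear form
whose kernel is a nonincreasing function of $|n-m|$ is largest when its
nonnegative arguments are arranged in symmetric decreasing order. So
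$u^*$ is a multiple of $u$, and therefore $u^*=u$.

(b) If $n$ and $n+k$ have the same sign, then $u_nu_{n+k}$ is at least
the square of the factor whose index is farther from $0$. These squares
add up to $\sum_{|n|>k}u_n^2$. Hence
\[
 W_k(u)\ge\sum_{-k<n<0}u_nu_{n+k}\ge0,\qquad W_1(u)\ge u_{1/2}^2 .
\]
It follows that
$\Lambda(\kappa')\ge\sum\kappa'_kW_k(u)\ge
\Lambda(\kappa)+(\kappa'_1-\kappa_1)u_{1/2}^2$.

(c) For odd $h$ the definition \eqref{Wk} can be rewritten as
\[
 2W_k(h)=\sum_{\substack{n,m>0\\ n+m=k}}|h_n-h_m|^2
 -\sum_{\substack{n,m>0\\ |n-m|=k}}|h_n-h_m|^2 .
\]
Since $n+m\le l$ implies $|n-m|\le l$, all partial sums
$\sum_{k\le l}W_k(h)$ are nonpositive. By absolute convergence
\[
 \sum_k\kappa_kW_k(h)=\sum_l(\kappa_l-\kappa_{l+1})\sum_{k\le l}W_k(h)\le0 .
 \qedhere
\]
\end{proof}

\end{document}
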